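\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{u^{\mathrm{hom}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The fractional diffusive equation via complex heat kernels]
{The two critical exponents for the semilinear fractional diffusive equation:
a short proof by complex heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of D'Abbicco, Ebert and Picon on the equation
$\partial_t^{1+\alpha}u-\Delta u=|u|^p$ in $\R^n$, $\alpha\in(0,1)$: the $L^r-L^q$
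estimates for the linear problem, $1\leq r\leq q\leq\infty$, and the global existence
of small data solutions, with one exponent for general data and another for zero
initial velocity. Hankel's formula for $1/\Gamma$, written on a suitable half-line,
shows that every kernel of the linear problem is the real part of an exponentially
weighted average of heat kernels along one ray of complex times. The kernel estimates
follow by taking absolute values, and one contraction argument gives both exponents.
\end{abstract}

\keywords{Caputo derivative, Mittag-Leffler functions, subordination, complex heat
kernel, critical exponents, global small data solutions}
\subjclass[2020]{Primary 35R11; Secondary 35A01, 35B33}

\maketitle

\section{Introduction}

Let $\alpha\in(0,1)$ and $p>1$. This note concerns the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t^{1+\alpha}u-\Delta u=|u|^p, & t>0,\ x\in\R^n,\\
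u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
with the Caputo derivative
$\partial_t^{1+\alpha}u(t)=\Gamma(1-\alpha)^{-1}\int_0^t(t-s)^{-\alpha}u''(s)\,ds$.
D'Abbicco, Ebert and Picon~\cite{DEP} discovered that two exponents govern its small
data theory:
\[
\bar p=1+\frac{2}{n-2(1+\alpha)^{-1}},\qquad
\tilde p=1+\frac{2}{n-2+2(1+\alpha)^{-1}}.
\]
They obtained global solutions for $p\geq\bar p$ in general, and for $p>\tilde p$ when
$u_1=0$. Nonexistence below these exponents is a separate result, which is not proved
in~\cite{DEP} or here; see~\cite{ZL}.

Most of the work in~\cite{DEP} goes into showing that three kernels, the inverse
Fourier transforms of Mittag-Leffler functions, lie in suitable Lebesgue spaces. We
obtain this from a single identity, Lemma~\ref{lem:sub}, whose proof takes half a page.
The only facts about special functions that we use are Hankel's formula for $1/\Gamma$
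and the Fourier transform of a Gaussian.

\subsection{A brief account of earlier proofs}

In~\cite{DEP} the three kernels are treated separately, in six lemmas and three
propositions. The argument starts from a decomposition of the Mittag-Leffler function
due to Popov and Sedletskii, and uses frequency cut-offs, repeated integration by parts
and Riesz potentials. Pointwise bounds for the kernels can also be derived from the
asymptotics of Fox $H$-functions~\cite{KL}. Abdelhakim~\cite{Ab} replaced $H$-functions
by a Littlewood--Paley decomposition and expansions of Bessel functions. His theorem
allows any power of $|\xi|$, but excludes the space $L^1$, which is needed here.

The closest approach to ours is the operator-theoretic one, used for~\eqref{eq:CP} by
Zhang and Li~\cite{ZL}, and on bounded domains in~\cite{Z,CCA}. There the solution
operators are contour integrals of the resolvent of $\Delta$. One takes as input the
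resolvent bounds on Lebesgue spaces in a wide sector, and passes from one exponent to
another by embedding or interpolation inequalities. The proof below needs neither these
inputs nor any asymptotic information on Mittag-Leffler functions.

For derivatives of order less than one, the linear estimates are easy, because the
solution operators are averages of the heat semigroup~\cite{Ba}. That representation
fails for orders in $(1,2)$; see the discussion in~\cite{Z}. We recover one by allowing
complex times and a complex weight. Two ideas behind it are classical.
Formula~\eqref{eq:cauchy} is Dzhrbashyan's integral representation~\cite{Dz} on a
particular contour, and we derive it in the usual way. Expressing a function of an
operator through its semigroup on complex rays is a standard device of the holomorphic
functional calculus; see~\cite[Section~3.2 of the arXiv version]{Au}. Our contribution
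is to match the contour with the ray. The weight then becomes a decaying exponential
times the Fourier transform of an integrable function, and there is nothing left to
estimate.

\subsection{Results}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, and
\[
\gamma=1+\alpha,\qquad
\sigma(r,q)=\frac n2\Bigl(\frac1r-\frac1q\Bigr),\qquad
\Lambda_\eta(t)=\int_0^t(1+s)^{-\eta}\,ds.
\]
The following three statements are Theorems~1, 2 and~3 of~\cite{DEP}. The first is
about the linear problem
\begin{equation}\label{eq:CPlin}
\partial_t^{1+\alpha}u-\Delta u=f(t,x),\qquad u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{equation}

\begin{theorem}\label{thm:lin}
Let $n\geq1$, $q\in[1,\infty]$, and let $r_j\in[1,q]$ satisfy
$\sigma_j:=\sigma(r_j,q)<1$ for $j=0,1,2$. Suppose that $u_0\in L^{r_0}$,
$u_1\in L^{r_1}$ and $\|f(t)\|_{r_2}\leq K(1+t)^{-\eta}$ for all $t\geq0$, where $K>0$
and $\eta\in\R$. Then, for all $t>0$, the solution to~\eqref{eq:CPlin} obeys
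\begin{equation}\label{eq:lin}
\|u(t)\|_q\leq C\,t^{-\gamma\sigma_0}\|u_0\|_{r_0}
+C\,t^{1-\gamma\sigma_1}\|u_1\|_{r_1}
+CK\,t^{\alpha-\gamma\sigma_2}\Lambda_\eta(t),
\end{equation}
with $C$ independent of $t$, $K$ and the data. Moreover,
\begin{equation}\label{eq:cases}
t^{\alpha-\gamma\sigma_2}\Lambda_\eta(t)\leq C(1+t)^{\alpha-\gamma\sigma_2}\times
\begin{cases}
1 & \text{if $\eta>1$,}\\
\log(e+t) & \text{if $\eta=1$,}\\
(1+t)^{1-\eta} & \text{if $\eta<1$.}
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:log}
For $\eta=1$, the statement in~\cite{DEP} has $\log(1+t)$ in place of $\log(e+t)$.
Since $\Lambda_1(t)=\log(1+t)$, that form follows from~\eqref{eq:lin} for $t\geq1$, and
for all $t>0$ if $\gamma\sigma_2\leq\alpha$. In the remaining case it fails as
$t\to0$ (Section~\ref{sec:log}). This slip has no effect on the nonlinear results.
\end{remark}

For the semilinear problem we put
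\[
A=\|u_0\|_1+\|u_0\|_p+\|u_1\|_1+\|u_1\|_p,\qquad
b_q=\gamma\,\sigma(1,q)=\frac n2(1+\alpha)\Bigl(1-\frac1q\Bigr).
\]

\begin{theorem}\label{thm:10}
Let $n\geq2$ and $p\geq\bar p$, with $p<1+2/(n-2)$ if $n\geq3$. There are $\eps,C>0$
such that, whenever $u_0,u_1\in L^1\cap L^p$ and $A\leq\eps$, problem~\eqref{eq:CP} has
a unique solution $u\in\mathcal C([0,\infty),L^1\cap L^p)$, and
\[
\|u(t)\|_q\leq CA\,(1+t)^{1-b_q},\qquad q\in[1,p],\ t\geq0.
\]
\end{theorem}

\begin{theorem}\label{thm:00}
Let $n\geq1$ and $p>\tilde p$, with $p<1+2/(n-2)$ if $n\geq3$. There are $\eps,C>0$
such that, whenever $u_0\in L^1\cap L^p$, $u_1=0$ and $A\leq\eps$,
problem~\eqref{eq:CP} has a unique solution $u\in\mathcal C([0,\infty),L^1\cap L^p)$,
and
\[
\|u(t)\|_q\leq CA\,(1+t)^{\alpha-b_q},\qquad q\in[1,p],\ t\geq0.
\]
\end{theorem}

\subsection{Representation of solutions}

Solutions have the same meaning as in~\cite{DEP}. For $\beta>0$, let
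\[
E_{\gamma,\beta}(z)=\sum_{j=0}^\infty\frac{z^j}{\Gamma(\beta+\gamma j)},\qquad
G_\beta(t,\cdot)=\mathfrak F^{-1}\bigl(E_{\gamma,\beta}(-t^\gamma|\xi|^2)\bigr).
\]
The function $E_{\gamma,\beta}$ is entire. The solution to~\eqref{eq:CPlin} is
$u=\uh+\D f$, where
\begin{equation}\label{eq:repr}
\uh(t)=G_1(t)*u_0+t\,G_2(t)*u_1,\qquad
\D f(t)=\int_0^t(t-s)^\alpha\,G_\gamma(t-s)*f(s)\,ds,
\end{equation}
and $*$ is convolution in $x$. A solution to~\eqref{eq:CP} is a function $u$ such that
$u=\uh+\D(|u|^p)$.

\section{Linear estimates}

Throughout this section,
\[
\omega=e^{-i\pi\gamma/4},\qquad c=\re\omega>0.
\]

\subsection{A subordination formula}

Hankel's formula~\cite[\S12.22]{WW} states that
\[
\frac1{\Gamma(z)}=\frac1{2\pi i}\int_H e^\lambda\lambda^{-z}\,d\lambda,
\qquad z\in\C,
\]
where powers take their principal values. By Cauchy's theorem, $H$ may be any piecewise
smooth path in $\C\setminus(-\infty,0]$ which comes from infinity in the direction
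$e^{-i\theta}$ and returns to infinity in the direction $e^{i\theta}$, with
$\theta\in(\pi/2,\pi)$. If $z$ is real and $H$ is symmetric about the real axis, the
right-hand side is $\pi^{-1}$ times the imaginary part of the integral over the upper
half of $H$.

\begin{lemma}\label{lem:sub}
For each $\beta>0$ there is a bounded continuous function $k_\beta:[0,\infty)\to\C$
such that
\begin{equation}\label{eq:sub}
E_{\gamma,\beta}(-y)=\re\int_0^\infty k_\beta(s)\,e^{-\omega s(1+y)}\,ds,
\qquad y\geq0.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\geq0$, put
\[
\mu(\tau)=1+i\tau/\omega,\qquad \lambda(\tau)=\mu(\tau)^{1/\gamma},\qquad
F(\tau)=\frac1{\pi\gamma}\,e^{\lambda(\tau)}\lambda(\tau)^{1-\beta}.
\]
The point $\mu$ describes a half-line issuing from $1$ at the angle
$\pi/2+\pi\gamma/4<\pi$, and $|\mu|=|\omega+i\tau|\geq c$. As $\tau\to\infty$, we have
$|\lambda|\sim\tau^{1/\gamma}$ and
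\[
\arg\lambda\to\frac{\pi}{2\gamma}+\frac\pi4\in\Bigl(\frac\pi2,\pi\Bigr),
\]
because $1<\gamma<2$. Hence $F\in L^1(0,\infty)$, and $\lambda$ is the upper half of a
symmetric Hankel path. Since $\lambda'=i\lambda/(\gamma\omega\mu)$, Hankel's formula
gives, for $j=0,1,2,\dots$,
\[
\frac1{\Gamma(\beta+\gamma j)}
=\frac1\pi\im\int_0^\infty e^\lambda\lambda^{-\beta}\mu^{-j}\lambda'\,d\tau
=\re\int_0^\infty\frac{F(\tau)}{\omega\,\mu^{j+1}}\,d\tau.
\]
Multiply by $(-y)^j$, with $0\leq y<c$, and sum over $j$. The geometric series
converges uniformly in $\tau$, and $\omega(\mu+y)=\omega(1+y)+i\tau$, so
\begin{equation}\label{eq:cauchy}
E_{\gamma,\beta}(-y)=\re\int_0^\infty\frac{F(\tau)}{\omega(1+y)+i\tau}\,d\tau.
\end{equation}
The integral is holomorphic in $y$ on the half-plane $\re(\omega(1+y))>0$. Thus both
sides are real analytic on $(-1,\infty)$, and~\eqref{eq:cauchy} holds for all $y\geq0$.
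Finally, insert
\[
\frac1{\omega(1+y)+i\tau}=\int_0^\infty e^{-is\tau}e^{-\omega s(1+y)}\,ds
\]
and apply Fubini's theorem. This gives~\eqref{eq:sub} with
$k_\beta(s)=\int_0^\infty e^{-is\tau}F(\tau)\,d\tau$, the Fourier transform of an
integrable function.
\end{proof}

\subsection{Estimate for $G_\beta$}

\begin{proposition}\label{prop:G}
Let $\beta>0$. Then $G_\beta(1)\in L^m$ for every $m\in[1,\infty]$ with
$\sigma(1,m)<1$. If $1\leq r\leq q\leq\infty$ and $\sigma(r,q)<1$, then
\begin{equation}\label{eq:G}
\|G_\beta(t)*g\|_q\leq C\,t^{-\gamma\sigma(r,q)}\|g\|_r,\qquad t>0.
\end{equation}
\end{proposition}

\begin{proof}
For $\re z>0$, the function $h_z(x)=(4\pi z)^{-n/2}e^{-|x|^2/(4z)}$ has Fourier
transform $e^{-z|\xi|^2}$. Along the ray $z=\omega s$,
\[
|h_{\omega s}(x)|=(4\pi s)^{-n/2}e^{-c|x|^2/(4s)},\qquad\text{so that}\qquad
\|h_{\omega s}\|_m=C\,s^{-\sigma(1,m)}.
\]
By Minkowski's inequality,
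\begin{equation}\label{eq:mink}
\Bigl\|\int_0^\infty k_\beta(s)\,e^{-\omega s}\,h_{\omega s}\,ds\Bigr\|_m
\leq C\int_0^\infty e^{-cs}s^{-\sigma(1,m)}\,ds<\infty.
\end{equation}
The case $m=1$ lets us take the Fourier transform under the integral sign. On even
functions the Fourier transform commutes with taking real parts. Hence~\eqref{eq:sub},
with $y=|\xi|^2$, says that
\[
G_\beta(1)=\re\int_0^\infty k_\beta(s)\,e^{-\omega s}\,h_{\omega s}\,ds,
\]
and the first claim follows. By scaling,
\begin{equation}\label{eq:scale}
G_\beta(t,x)=t^{-n\gamma/2}\,G_\beta(1,t^{-\gamma/2}x),
\end{equation}
so $\|G_\beta(t)\|_m=Ct^{-\gamma\sigma(1,m)}$. Young's inequality with
$1-1/m=1/r-1/q$ gives~\eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

Apply~\eqref{eq:G} to each term in~\eqref{eq:repr}. This gives the first two terms
of~\eqref{eq:lin}, and
\[
\|\D f(t)\|_q\lesssim K\int_0^t(t-s)^{-a}(1+s)^{-\eta}\,ds,\qquad
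a=\gamma\sigma_2-\alpha<1.
\]
On $[0,t/2]$ we have $t-s\approx t$, so this part of the integral is
$\lesssim t^{-a}\Lambda_\eta(t)$. On $[t/2,t]$ we have $1+s\approx1+t$, so this part is
\[
\approx t^{1-a}(1+t)^{-\eta}\approx t^{-a}\int_{t/2}^t(1+s)^{-\eta}\,ds
\leq t^{-a}\Lambda_\eta(t).
\]
This proves~\eqref{eq:lin}. For $t\leq1$, \eqref{eq:cases} holds because
$t^{-a}\Lambda_\eta(t)\lesssim t^{1-a}\leq1$. For $t\geq1$ it follows by computing
$\Lambda_\eta$. \qed

\section{Proof of the global existence results}\label{sec:global}

We prove Theorems~\ref{thm:10} and~\ref{thm:00} together. Let $\kappa=1$ for the former
and $\kappa=\alpha$ for the latter, and set
\[
\eta=p\,(b_p-\kappa)=\Bigl(\frac{n\gamma}2-\kappa\Bigr)(p-1)-\kappa.
\]
In both cases $n\gamma/2>\kappa$, and $1+\gamma/(n\gamma/2-\kappa)$ equals $\bar p$ for
$\kappa=1$ and $\tilde p$ for $\kappa=\alpha$. The lower bounds on $p$ therefore say
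that
\begin{equation}\label{eq:eta}
\eta\geq\alpha\quad\text{if $\kappa=1$},\qquad\qquad
\eta>1\quad\text{if $\kappa=\alpha$}.
\end{equation}
Either condition implies $\Lambda_\eta(t)\lesssim\min\{t,t^{\kappa-\alpha}\}$. The upper
bound on $p$ says that $\sigma(1,p)<1$, which is automatic for $n\leq2$. Thus
$b_p<\gamma$, and Theorem~\ref{thm:lin} applies whenever $1\leq r_j\leq q\leq p$.

\medskip\noindent\emph{Step 1: decay.}
Let $q\in\{1,p\}$. We use~\eqref{eq:lin} with $r_2=1$, and with $r_0=r_1=q$ for
$t\leq1$, $r_0=r_1=1$ for $t\geq1$. Recalling that $u_1=0$ when $\kappa=\alpha$, we get
\begin{align}
\|\uh(t)\|_q&\leq C_0A\,(1+t)^{\kappa-b_q},\label{eq:hom}\\
\|\D f(t)\|_q&\leq C_0\,(1+t)^{\kappa-b_q}\,
\sup_{s\geq0}\,(1+s)^\eta\|f(s)\|_1.\label{eq:duh}
\end{align}

\medskip\noindent\emph{Step 2: continuity.}
Again let $q\in\{1,p\}$, and let $f\in\mathcal C([0,\infty),L^1)$.
By~\eqref{eq:scale} and a change of variables,
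\begin{gather*}
G_\beta(t)*g=\int_{\R^n}G_\beta(1,y)\,g(\cdot-t^{\gamma/2}y)\,dy,\\
\D f(t)=t^\gamma\int_0^1(1-\tau)^\alpha\,G_\gamma(t-t\tau)*f(t\tau)\,d\tau.
\end{gather*}
Translations and dilations act continuously on $L^q$, so both integrands are continuous
in $t>0$ with values in $L^q$, and the first is continuous at $t=0$ too. For bounded
$t$, their norms are at most $|G_\beta(1,y)|\,\|g\|_q$ and
$Ct^{-b_q}(1-\tau)^{\alpha-b_q}$, where $\alpha-b_q>-1$. Dominated convergence, with
the resulting bound $\|\D f(t)\|_q\lesssim t^{\gamma-b_q}$ near $t=0$, shows that
$\uh$ and $\D f$ belong to $\mathcal C([0,\infty),L^q)$.

\medskip\noindent\emph{Step 3: existence.}
Let $X$ be the Banach space of all $u\in\mathcal C([0,\infty),L^p)$ such that
\[
\|u\|_X=\sup_{t\geq0}\,(1+t)^{b_p-\kappa}\|u(t)\|_p<\infty.
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\bigl\||v|^p-|w|^p\bigr\|_1\leq p\,(\|v\|_p+\|w\|_p)^{p-1}\|v-w\|_p.
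\end{equation}
By Steps 1 and 2 and the definition of $\eta$, the map $\Phi u=\uh+\D(|u|^p)$ sends $X$
into itself, with
\[
\|\Phi0\|_X\leq C_0A,\qquad
\|\Phi u-\Phi v\|_X\leq pC_0\,(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X.
\]
Choose $\eps\leq1$ with $pC_0(4C_0\eps)^{p-1}\leq1/2$. If $A\leq\eps$, then $\Phi$ is
$\frac12$-Lipschitz on the ball $\|u\|_X\leq2C_0A$, and hence maps this ball into
itself. Let $u$ be its fixed point. Since
$\||u(s)|^p\|_1\leq(2C_0A)^p(1+s)^{-\eta}$, Steps 1 and 2 show that
$u\in\mathcal C([0,\infty),L^1\cap L^p)$ and
\[
\|u(t)\|_q\leq CA\,(1+t)^{\kappa-b_q}
\]
for $q=1$ and $q=p$. As $b_q$ is affine in $1/q$, H\"older's inequality extends this
bound, with the same constant, to all $q\in[1,p]$.

\medskip\noindent\emph{Step 4: uniqueness.}
Let $u,v\in\mathcal C([0,T],L^p)$ be solutions with the same data. By~\eqref{eq:G}
and~\eqref{eq:holder},
\[
\|u(t)-v(t)\|_p\leq C\int_0^t(t-s)^{\alpha-b_p}\|u(s)-v(s)\|_p\,ds,\qquad t\leq T,
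\]
where $C$ depends on $u$, $v$ and $T$. For $M>0$, the number
$W=\max_{t\leq T}e^{-Mt}\|u(t)-v(t)\|_p$ therefore satisfies
$W\leq C\,\Gamma(\gamma-b_p)M^{b_p-\gamma}W$. Taking $M$ large gives $W=0$. This
completes the proof of both theorems. \qed

\section{Concluding remarks}

Nothing in this section is needed for Theorems~\ref{thm:lin}--\ref{thm:00}.

\subsection{Larger powers}

As in~\cite[Section~4.1]{DEP}, the upper bound on $p$ can be dropped if $A$ denotes the
size of the data in $L^1\cap L^\infty$. For $\delta\in(0,\gamma)$ and $q\in[1,\infty]$,
let $d_q=\min\{b_q,\gamma-\delta\}$, and choose $r(q)\in[1,q]$ with
$\gamma\sigma(r(q),q)=d_q$. For any $\eta$ satisfying~\eqref{eq:eta}, Step~1 with
$r(q)$ in place of $1$ gives~\eqref{eq:hom} and~\eqref{eq:duh} for every $q$, with
$d_q$ in place of $b_q$ and with $f$ measured in $L^1\cap L^\infty$.

Fix $\delta$ so small that $\eta=p(d_p-\kappa)$ satisfies~\eqref{eq:eta}. This is
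possible because $p(\gamma-\kappa)$ equals $p\alpha>\alpha$ for $\kappa=1$ and $p>1$
for $\kappa=\alpha$. We have $d_\infty\geq d_p$, and~\eqref{eq:holder} also holds from
$L^p\cap L^\infty$ to $L^1\cap L^\infty$. So Step~3 applies in
$\mathcal C((0,\infty),L^p\cap L^\infty)$ with the weight $(1+t)^{d_p-\kappa}$;
continuity for $t>0$ comes from that of $t\mapsto G_\beta(t)\in L^1$. Step~4 applies in
$L^p\cap L^\infty$ with the kernel $(t-s)^\alpha$. Using Step~1 once more, with this
$\eta$ and an arbitrary $\delta$, we obtain
\[
\|u(t)\|_q\leq C_{\delta,q}\,A\,(1+t)^{\kappa-d_q},\qquad q\in[1,\infty],\ t\geq0.
\]
By Step~2, the solution is continuous at $t=0$ in $L^q$ for $q<\infty$, and in
$L^\infty$ if $u_0$ is uniformly continuous.

\subsection{The wider range for the Duhamel kernel}

It is also shown in~\cite[Proposition~2.2]{DEP} that $G_\gamma(1)\in L^m$ whenever
$\sigma(1,m)<2$. The power series give $E_{\gamma,\gamma}=\gamma E_{\gamma,1}'$.
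Differentiating~\eqref{eq:sub} for $\beta=1$, we see that~\eqref{eq:sub} holds for
$\beta=\gamma$ with the weight $\gamma\omega s\,k_1(s)$. The extra factor $s$ makes the
integral in~\eqref{eq:mink} converge for $\sigma(1,m)<2$.

\subsection{The logarithm at small times}\label{sec:log}

We justify the last claim of Remark~\ref{rem:log}. Suppose that
$\gamma\sigma_2>\alpha$, and take $u_0=u_1=0$. Let $\varphi$ be a Gaussian. Given
$t\in(0,1)$, put $\ell=t^{\gamma/2}$ and
$f(s,x)=(1+s)^{-1}\ell^{-n/r_2}\varphi(x/\ell)$. Then $\eta=1$, $K=\|\varphi\|_{r_2}$
and, by scaling,
\[
\|\D f(t)\|_q=t^{\gamma(1-\sigma_2)}\,
\Bigl\|\int_0^1\frac{(1-\tau)^\alpha}{1+t\tau}\,G_\gamma(1-\tau)*\varphi\,d\tau\Bigr\|_q.
\]
As $t\to0$, the last factor tends to the norm of a function whose integral is
$\Gamma(\gamma+1)^{-1}\int\varphi\neq0$. Since $\gamma(1-\sigma_2)<1$, the bound
$\|\D f(t)\|_q\leq CK\log(1+t)$ cannot hold near $t=0$ with $C$ independent of $f$.

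\end{document}
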